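\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dfn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\hT}{\operatorname{ht}}
\newcommand{\hA}{\operatorname{hat}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\title{Topological entropy for automorphisms on AF-algebras\\ and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
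Let $0<\lambda\le\infty$. We construct an automorphism of a unital type I
AF-algebra which has Voiculescu--Brown entropy zero and which induces an
automorphism of entropy $\lambda$ on a quotient. So this entropy can increase in
quotients. The construction also gives inner automorphisms of type I
$C^*$-algebras with any prescribed entropy. Passing to inductive limits with point
evaluations, we show that Voiculescu's two topological entropies $\hT$ and $\hA$ can
differ on a simple unital AF-algebra with a unique tracial state, and that neither
is additive under tensor products.
\end{abstract}

\section{Introduction}

Voiculescu \cite{V} extended topological entropy to automorphisms of
$C^*$-algebras in two ways. The entropy $\hA(\alpha)$, defined on AF-algebras,
measures the growth of finite dimensional subalgebras which almost contain a piece
of an orbit. The entropy $\hT(\alpha)$, defined on nuclear $C^*$-algebras, uses
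completely positive approximations instead. Brown \cite{B1} extended $\hT$ to exact
$C^*$-algebras and proved that it decreases on passing to invariant subalgebras.
It is now called the Voiculescu--Brown entropy. The book \cite{NS} gives an account
of the theory.

Some basic questions have remained since \cite{V} and \cite{B1}. The first is
whether $\hT$ decreases on passing to quotients. In the commutative case this says
that a closed subsystem has no more entropy than the whole system. The closest
result that we know is due to Kerr \cite{K}: if $\hT(\alpha)=0$, then the induced
homeomorphism of the state space has entropy zero. In particular zero entropy
passes to commutative quotients. The second question is whether Voiculescu's
inequality $\hT\le\hA$ is always an equality. The third is whether his inequality
$\hT(\alpha\otimes\beta)\le\hT(\alpha)+\hT(\beta)$ is always an equality. (For the
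Connes--Narnhofer--Thirring entropy the tensor product formula fails, in the
opposite direction \cite{NST}.) The fourth concerns inner automorphisms. A
separable unital $C^*$-algebra is of type I if and only if all of its inner
automorphisms have zero Connes--Narnhofer--Thirring entropy \cite{B2}, and Kerr and
Li \cite{KL} proved the same for their Banach space entropy. One asks whether inner
automorphisms of type I algebras also have $\hT=0$. We know of no earlier answer to
any of these questions.

In this paper we show that all four answers are negative. Let
$0<\lambda\le\infty$. We give a unital type I AF-algebra $B$, an automorphism
$\beta$ with $\hT(\beta)=0$, and an equivariant quotient $(A,\alpha)$ with
$\hT(\alpha)=\lambda$ (Theorem \ref{MT1}). The crossed product
$A\rtimes_\alpha\Z$ is of type I and has an inner automorphism of entropy $\lambda$
(Corollary \ref{typeI}). We then obtain an automorphism of a simple unital
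AF-algebra with a unique tracial state for which $\hT=0$ and $\hA=\lambda$
(Theorem \ref{MT2}). We also obtain two automorphisms of such algebras which have
entropy $\lambda$ and whose tensor product again has entropy $\lambda$
(Theorem \ref{MT3}).

The method comes from the construction of automorphisms with the tracial Rokhlin
property by Lin and Osaka \cite{LO}. They confine the difficult data, in their case
$K_1$, to corners of small trace. Maps on these corners become almost
indistinguishable once suitable point evaluations are added. They also observe that
if the evaluation points are almost permuted by a homeomorphism, then the dynamics
passes to a simple inductive limit of the kind introduced by Goodearl \cite{G}.
Here the difficult data are functions $\theta$ between two sets of $s$ elements.
They are stored in a corner which has rank one in each finite dimensional
irreducible representation, and they can be read off from words of length three in
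the generators. There are $s^s$ such functions, and this gives $A$ its entropy. To
obtain $B$ we add a much smaller invariant set of evaluation points, whose averages
approximate the evaluation at every $\theta$. A completely positive approximation of
$B$ needs only the added points.

Two further ideas are borrowed from computer science. The added points are obtained
by hashing, as in the approximate membership tests of Bloom \cite{Bl}. The lower
bound is a counting argument of the kind used for random access codes \cite{Na}.
Everything that we need from these sources is proved below.

\section{Preliminaries}

We fix some notation.

\medskip
(1) $C^*$-subalgebras of a unital $C^*$-algebra, other than ideals, contain its
unit. We write u.c.p.\ for unital completely positive. The bounded and the compact
operators on a Hilbert space $H$ are denoted by $\LL(H)$ and $\KK(H)$.

\medskip
(2) If $F=\bigoplus_iM_{n_i}$ is finite dimensional, then $\rank F=\sum_in_i$, and
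$\Tr$ is the trace which is $1$ on minimal projections. So $\Tr(1)=\rank F$, and
$\sigma(a)\le\Tr(a)$ for every state $\sigma$ and every $a\ge0$. The rank does not
increase on passing to subalgebras or quotients. It is additive on direct sums and
multiplicative on tensor products.

\medskip
(3) If $F\subset A$ is a finite dimensional $C^*$-subalgebra, there is a u.c.p.\
map $E:A\to F$ which is the identity on $F$, by Arveson's extension theorem. If
$\tau$ is a faithful tracial state on $A$, one can choose $E$ with
$\tau\circ E=\tau$. In any case $\|E(x)-x\|\le2\,{\rm dist}(x,F)$.

\medskip
(4) If an automorphism $\alpha$ of $A$ is understood and $\Omega\subset A$, put
\[
\Omega^{(n)}=\Omega\cup\alpha(\Omega)\cup\dots\cup\alpha^{n-1}(\Omega).
\]

\begin{Dfn}[\cite{V}, \cite{B1}]\label{Dht}
Let $A\subset\LL(H)$ be a unital nuclear $C^*$-algebra, let $\Omega\subset A$ be
finite and let $\delta>0$. Denote by $\rcp(\Omega,\delta)$ the least rank of a
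finite dimensional $C^*$-algebra $F$ for which there are u.c.p.\ maps
$\varphi:A\to F$ and $\psi:F\to\LL(H)$ with
\[
\|\psi\circ\varphi(x)-x\|<\delta\quad\text{for all }x\in\Omega.
\]
For an automorphism $\alpha$ of $A$ put
\[
\hT(\alpha,\Omega,\delta)=\limsup_{n\to\infty}\frac1n\log\rcp(\Omega^{(n)},\delta),
\qquad \hT(\alpha)=\sup_{\Omega,\delta}\hT(\alpha,\Omega,\delta).
\]
\end{Dfn}

Voiculescu requires $\psi$ to take values in $A$, and Brown allows contractive maps
in place of unital ones. It is shown in \cite{B1} that these two definitions give
the same entropy. Definition \ref{Dht} lies between them.

\begin{Dfn}[\cite{V}]
Let $A$ be a unital AF-algebra. Denote by $r(\Omega,\delta)$ the least rank of a
finite dimensional $C^*$-subalgebra $F\subset A$ with ${\rm dist}(x,F)<\delta$ for
all $x\in\Omega$. Replacing $\rcp$ by $r$ in Definition \ref{Dht} defines
$\hA(\alpha,\Omega,\delta)$ and $\hA(\alpha)$.
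\end{Dfn}

\begin{Remark}\label{facts}
The following known facts are direct consequences of the definitions.

(a) By Arveson's theorem, $\rcp(\Omega,\delta)$ does not depend on the faithful
representation, and it does not change when $A$ is enlarged. So $\hT$ decreases on
passing to invariant subalgebras.

(b) If $\Omega_1\subset\Omega_2\subset\cdots$ are finite sets whose union spans a
dense subspace, then $\hT(\alpha)=\sup_\delta\lim_N\hT(\alpha,\Omega_N,\delta)$. The
same holds for $\hA$.

(c) By (3), $\rcp(\Omega,2\delta)\le r(\Omega,\delta)$. So $\hT\le\hA$.

(d) The entropy $\hA$ decreases on passing to quotients.
\end{Remark}

We use the next result only to identify an exact value in Corollary \ref{typeI}.

\begin{thm}[Brown \cite{B1}]\label{cross}
Let $\alpha$ be an automorphism of a unital nuclear $C^*$-algebra $A$, and let
$u\in A\rtimes_\alpha\Z$ be the implementing unitary. Then $\hT(\Ad u)=\hT(\alpha)$.
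\end{thm}

\section{Automorphisms on type I AF-algebras}

This section leads up to Theorem \ref{MT1}. The first lemma is the usual
multiplicative domain estimate.

\begin{Lem}\label{mult}
Let $A\subset\LL(H)$ be unital and let $\Phi:A\to\LL(H)$ be u.c.p. Let
$\Omega\subset A$ be a set of contractions such that $x^*x\in\Omega$ and
$\|\Phi(x)-x\|\le\delta$ for all $x\in\Omega$. Then
\[
\|\Phi(x_1\cdots x_m)-x_1\cdots x_m\|\le m\sqrt{3\delta}
\quad\text{for all }x_1,\dots,x_m\in\Omega.
\]
\end{Lem}

\begin{proof}
Write $\Phi=V^*\pi(\cdot)V$, where $\pi$ is a representation and $V$ is an
isometry. For $x\in\Omega$ we have
\begin{multline*}
(\pi(x)V-Vx)^*(\pi(x)V-Vx)\\
=(\Phi(x^*x)-x^*x)-(\Phi(x)-x)^*x-x^*(\Phi(x)-x).
\end{multline*}
So $\|\pi(x)V-Vx\|\le\sqrt{3\delta}$. By telescoping,
$\|\pi(x_1\cdots x_m)V-Vx_1\cdots x_m\|\le m\sqrt{3\delta}$. Now multiply by $V^*$.
\end{proof}

\begin{Lem}\label{count}
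Let $S$ and $T$ be sets with $s$ elements and let $0<\eta<1/2$. Let $F$ be a finite
dimensional $C^*$-algebra. Suppose that we are given a state $\sigma_\theta$ on $F$
for each $\theta:S\to T$, and a positive element $m_\zeta\in F$ for each
$\zeta:S\to T\cup\{\infty\}$, such that $\sum_\zeta m_\zeta\le1$ and
\begin{equation}\label{ehyp}
s^{-s}\sum_{\theta,\zeta:\ \theta(k)=\zeta(k)}\sigma_\theta(m_\zeta)\ge1-\eta
\quad\text{for all }k\in S.
\end{equation}
Then $\rank F\ge2^{-s-1}s^{(1-2\eta)s}$.
\end{Lem}

\begin{proof}
Give the pair $(\theta,\zeta)$ the mass $s^{-s}\sigma_\theta(m_\zeta)$. The total
mass is at most $1$. Call a pair close if $\theta$ and $\zeta$ differ at no more
than $2\eta s$ points, and let $g$ be the mass of the close pairs. Averaging
\eqref{ehyp} over $k$ gives
\[
1-\eta\le g+(1-g)(1-2\eta),
\]
so $g\ge1/2$. Each $\zeta$ is close to at most $2^ss^{2\eta s}$ functions $\theta$.
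Since $\sigma_\theta(m_\zeta)\le\Tr(m_\zeta)$,
\[
\frac12\le s^{-s}\,2^ss^{2\eta s}\sum_\zeta\Tr(m_\zeta)
\le2^ss^{-(1-2\eta)s}\rank F.\qedhere
\]
\end{proof}

\begin{Dfn}\label{Con}
Fix $0<\lambda\le\infty$. Define integers $q_j$, $s_j$, $p_j$ by
\[
q_1=2,\qquad p_j=q_js_j,\qquad q_{j+1}=p_j^2,
\]
where $s_j=\max\{q_j^3,\lceil e^{\lambda q_j}\rceil\}$ if $\lambda<\infty$, and
$s_j=2^{q_j^2}$ if $\lambda=\infty$. The $q_j$ are even and strictly increasing,
$p_j$ divides $p_{j+1}$, and
\begin{equation}\label{esq}
s_j\ge q_j^3,\qquad\lim_{j\to\infty}\frac{\log s_j}{q_j}=\lambda.
\end{equation}
For $t\in\Z/q_j$ put
\[
S_j(t)=\{k\in\Z/p_j:k\equiv t\bmod q_j\},\qquad T_j(t)=S_j(t+q_j/2).
\]
Each of these sets has $s_j$ elements. We define two families of subsets of
$\Z/p_j\times\Z/p_j$. The family $X_j$ consists of the graphs of all functions
$\theta:S_j(t)\to T_j(t)$, for all $t$. The family $Y_j$ consists of all sets
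\[
\{(k,l)\in S_j(t)\times T_j(t):c(k)=h(l)\},
\]
where $t\in\Z/q_j$, and $c$ and $h$ are functions from $S_j(t)$ and $T_j(t)$ to
$\{1,\dots,q_j\}$. Put $Z_j=X_j\cup Y_j$. Both $X_j$ and $Y_j$ are invariant under
the translation $z\mapsto z+(1,1)$, and
\begin{equation}\label{eY}
|Y_j|\le q_j^{2s_j+1}.
\end{equation}
The sets $Z_j$ for different $j$ are regarded as disjoint.

Let $H_j$ be the Hilbert space with orthonormal basis
$\{\xi_*\}\cup\{\xi_l:l\in\Z/p_j\}$, and let $B_j=C(Z_j,\LL(H_j))$. We define
elements $e_{kl}$ (for $k,l\in\Z\cup\{*\}$) and $y_k$ (for $k\in\Z$) of
$\prod_jB_j$. At a point $z\in Z_j$, with integers read modulo $p_j$, let
$e_{kl}(z)$ be the matrix unit which sends $\xi_l$ to $\xi_k$, and let $y_k(z)$ be
the projection onto
\[
{\rm span}\{\xi_l:(k,l)\in z\}.
\]
Let $B$ be the unital $C^*$-algebra generated by these elements and by
$J=\bigoplus_jB_j$.

Let $U_j$ be the unitary with $U_j\xi_*=\xi_*$ and $U_j\xi_l=\xi_{l+1}$. Put
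\[
\beta(a)(z)=U_j\,a(z-(1,1))\,U_j^*\qquad(z\in Z_j).
\]
Then $\beta(B_j)=B_j$, $\beta(y_k)=y_{k+1}$ and $\beta(e_{kl})=e_{k+1,l+1}$, with
the convention $*+1=*$. So $\beta$ is an automorphism of $B$.

For an infinite set $\Lambda\subset\N$, let $A_\Lambda$ be the quotient of $B$
obtained by restricting functions to $\bigcup_{j\in\Lambda}X_j$. Let
$\alpha_\Lambda$ be the automorphism of $A_\Lambda$ induced by $\beta$. We use the
same letters for elements of $B$ and for their images in $A_\Lambda$.
\end{Dfn}

For an interval $W\subset\Z$ with $w$ elements put
\[
\Omega(W)=\{e_{kl}:k,l\in W\cup\{*\}\}\cup\{y_k:k\in W\}.
\]
Let $\Omega_N$ be the union of $\Omega([-N,N])$, the unit, and fixed bases of
$B_1,\dots,B_N$.

\begin{Lem}\label{struct}
{\rm(1)} Suppose that $q_j>2w$. In $B_j$, the elements $e_{kl}$ of $\Omega(W)$ form
a system of matrix units. The elements $y_k$ of $\Omega(W)$ are mutually orthogonal
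projections, and they are orthogonal to these matrix units.

{\rm(2)} $B$ is a type I AF-algebra, and $\bigcup_N\Omega_N$ spans a dense subspace.
The algebra $B/J$ is an equivariant quotient of the unitization of
$\KK(\C\oplus\ell^2(\Z))\oplus c_0(\Z)$, on which $\Z$ acts by translation.
\end{Lem}

\begin{proof}
Two points of $W$ differ by less than $q_j/2$, so they are distinct modulo $p_j$ if
they are distinct. Each $z\in Z_j$ is contained in some $S_j(t)\times T_j(t)$. If
$y_k(z)\ne0$ then $k\equiv t$ modulo $q_j$, and this holds for at most one
$k\in W$. If $y_k(z)\xi_l\ne0$ then $l-k\equiv q_j/2$ modulo $q_j$, which is
impossible for $k,l\in W$. Also $y_k(z)\xi_*=0$. This proves (1).

By (1), if $n\ge N$ and $q_{n+1}>2(2N+1)$, then the span of $\Omega([-N,N])$, the
unit and $B_1,\dots,B_n$ is a finite dimensional $C^*$-subalgebra. So $B$ is AF and
$\bigcup_N\Omega_N$ spans a dense subspace. The relations in (1) hold in $B/J$ for
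every $W$, which gives the description of $B/J$. Both $J$ and $B/J$ are of type I,
hence so is $B$.
\end{proof}

For $V\subset\bigcup_jZ_j$, let $F(W,V)$ be the unital $C^*$-algebra generated by
the restrictions to $V$ of the elements of $\Omega(W)$. Note that $F(W,V\cup V')$
embeds in $F(W,V)\oplus F(W,V')$. Put
\[
g_j(w)=\min\{s_j,\,w/q_j\}\cdot\log(\min\{s_j,w\}+1).
\]

\begin{Lem}\label{window}
Let $W$ be an interval with $w\ge1$ elements.

{\rm(1)} If $V\subset\bigcup_{q_j>2w}Z_j$, then $\rank F(W,V)\le2w+2$.

{\rm(2)} If $q_j\le2w$, then
\[
\rank F(W,X_j)\le12w^3e^{g_j(w)},\qquad
\rank F(W,Y_j)\le24w^4e^{2w(\log q_j)/q_j}.
\]
\end{Lem}

\begin{proof}
In case (1), $F(W,V)$ is a quotient of $M_{w+1}\oplus\C^{w+1}$ by
Lemma \ref{struct}.

For (2) we drop the index $j$. Let $\overline W$ be the image of $W$ in $\Z/p$, and
let $a$ be the largest number of points of $\overline W$ in one residue class
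modulo $q$. Then
\[
1\le a\le\min\{s,w\},\qquad a\le\min\{s,w/q\}+1.
\]
Let $z\subset S(t)\times T(t)$. Under the operators $x(z)$, $x\in\Omega(W)$, the
space $H$ is the direct sum of the reducing subspace
$H(W)={\rm span}\{\xi_l:l\in\overline W\cup\{*\}\}$ and the reducing lines
$\C\xi_l$ with $l\notin\overline W\cup\{*\}$. We count the representations which
occur, for fixed $t$.

The representation on $H(W)$ has dimension at most $w+1$ and is determined by
$z\cap(\overline W\times\overline W)$. For $z\in X$ this set is the graph of a
partial function between two sets with at most $a$ elements, so there are at most
$(a+1)^a$ possibilities. For $z\in Y$ it is determined by the restrictions of $c$
and $h$ to $\overline W$, so there are at most $q^{2a}$ possibilities. The
representation on $\C\xi_l$ kills the matrix units and is determined by the set of
$k\in\overline W\cap S(t)$ with $(k,l)\in z$. This gives at most $2^a$
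possibilities.

The rank is at most the sum of the dimensions of the representations just listed,
taken over the $q$ values of $t$. Hence
\[
\rank F(W,X)\le q(w+2)(a+1)^a,\qquad\rank F(W,Y)\le q(w+2)q^{2a}.
\]
Now use $q\le2w$, $w+2\le3w$, $(a+1)^a\le2we^{g(w)}$ and
$q^{2a}\le q^2e^{2w(\log q)/q}$.
\end{proof}

Put
\[
\varepsilon_N=\sup_{j>N}\frac{2\log q_j}{q_j},\qquad
\lambda_N=\sup_{j>N}\frac{\log(s_j+1)}{q_j}.
\]
Then $\varepsilon_N\to0$ and $\lambda_N\to\lambda$, and $g_j(w)\le\lambda_Nw$ for
$j>N$. In the next two proofs we take $W=[-N,N+n-1]$, so that $w=n+2N$. Then
\[
\Omega_N^{(n)}\subset\Omega(W)\cup\{1\}\cup B_1\cup\dots\cup B_N.
\]
There are at most $w$ indices $j$ with $q_j\le2w$.

\begin{Lem}\label{upper}
Let $\Lambda$ and $\Lambda'$ be disjoint infinite subsets of $\N$. Then
\[
\hA(\beta)\le\lambda\qquad\text{and}\qquad
\hA(\alpha_\Lambda\otimes\alpha_{\Lambda'})\le\lambda.
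\]
\end{Lem}

\begin{proof}
We may assume that $\lambda<\infty$. The set $\Omega_N^{(n)}$ is contained in the
subalgebra
\[
F=B_1\oplus\dots\oplus B_N\oplus F\Bigl(W,\bigcup_{j>N}Z_j\Bigr)
\]
of $B$. By Lemma \ref{window},
$\log\rank F\le\max\{\lambda_N,\varepsilon_N\}w+O(\log w)$ for fixed $N$. The first
inequality follows from Remark \ref{facts}(b).

Let $F_\Lambda$ be the image of $F$ in $A_\Lambda$. By Lemma \ref{window},
\[
\log\rank F_\Lambda\le\sup_{j\in\Lambda,\ j>N}g_j(w)+O(\log w),
\]
and similarly for $\Lambda'$. Let $i<j$. If $w<q_j$, then $g_j(w)\le\log(w+1)$. If
$w\ge q_j$, then $s_i\le p_i\le\sqrt w$, so $g_i(w)\le\sqrt w\log(w+1)$. Thus
\[
g_i(w)+g_j(w)\le\lambda_Nw+\sqrt w\log(w+1)\qquad(N<i<j).
\]
It follows that $\log\rank(F_\Lambda\otimes F_{\Lambda'})\le\lambda_Nw+o(w)$. This
algebra contains the first $n$ translates of $\{x\otimes x':x,x'\in\Omega_N\}$.
Apply Remark \ref{facts}(b) again.
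\end{proof}

\begin{Lem}\label{zero}
$\hT(\beta)=0$.
\end{Lem}

\begin{proof}
Let $\delta>0$ and let $N$ be so large that $1/q_{N+1}<\delta$. Put
\[
V=\bigcup_{j\le N}Z_j\cup\bigcup_{j>N}Y_j,\qquad
F=B_1\oplus\dots\oplus B_N\oplus F\Bigl(W,\bigcup_{j>N}Y_j\Bigr).
\]
Then $F$ is a subalgebra of the restriction $B|_V$, and it contains $x|_V$ for all
$x\in\Omega_N^{(n)}$. By Lemma \ref{window},
\begin{equation}\label{erank}
\log\rank F\le\varepsilon_Nw+O(\log w).
\end{equation}
Let $E:B|_V\to F$ be a u.c.p.\ map which is the identity on $F$, and put
$\varphi(x)=E(x|_V)$.

We define a u.c.p.\ map $\psi:F\to\prod_jB_j$. If $z\in V$, put $\psi(a)(z)=a(z)$.
Otherwise $z$ is the graph of a function $\theta:S_j(t)\to T_j(t)$ with $j>N$. For
each $h:T_j(t)\to\{1,\dots,q_j\}$ let
\[
z_h=\{(k,l)\in S_j(t)\times T_j(t):h(\theta(k))=h(l)\}\in Y_j,
\]
and put
\[
\psi(a)(z)=q_j^{-s_j}\sum_ha(z_h).
\]

The map $\psi\circ\varphi$ fixes $B_1,\dots,B_N$. It also fixes $e_{kl}$ for
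$k,l\in W\cup\{*\}$, since $e_{kl}$ is constant on each $Z_j$. Let $k\in W$. The
elements $\psi\circ\varphi(y_k)$ and $y_k$ agree on $V$. Let $z\notin V$ be the
graph of $\theta$ as above. If $k\notin S_j(t)$, both elements vanish at $z$.
Suppose that $k\in S_j(t)$. For $l\ne\theta(k)$ in $T_j(t)$, the proportion of
functions $h$ with $h(l)=h(\theta(k))$ is $1/q_j$. Therefore
\[
\psi\circ\varphi(y_k)(z)-y_k(z)=\frac1{q_j}\sum_{l\in T_j(t)\setminus\{\theta(k)\}}e_{ll}(z),
\]
and this has norm $1/q_j<\delta$.

So $\rcp(\Omega_N^{(n)},\delta)\le\rank F$. By \eqref{erank},
$\hT(\beta,\Omega_N,\delta)\le\varepsilon_N$. Let $N\to\infty$ and use
Remark \ref{facts}(b).
\end{proof}

For the lower bounds we use the set
\[
\Gamma=\{e_{**},\,e_{0*},\,e_{*0},\,e_{00},\,y_0\}.
\]
It consists of partial isometries, and $x^*x\in\Gamma$ for each $x\in\Gamma$. Fix
$j\ge2$, and put $r=p_{j-1}$. Identify $S=S_j(0)$ and $T=T_j(0)$ with sets of
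integers in $[0,p_j)$. For $k\in S$ and $l\in T$ define
\begin{equation}\label{eQ}
Q_{kl}=e_{*l}\,y_k\,e_{l*}\,(1-e_{*0}e_{r*})\in B.
\end{equation}
If $i<j$, then $p_i$ divides $r$, so $e_{*0}e_{r*}=e_{**}$ on $Z_i$. If $i\ge j$,
then $e_{*0}e_{r*}=0$ on $Z_i$. Hence, for $z\in Z_i$,
\begin{equation}\label{eQval}
Q_{kl}(z)=\begin{cases}e_{**}(z)&\text{if }i\ge j\text{ and }(k,l)\in z,\\
0&\text{otherwise.}\end{cases}
\end{equation}
In particular the $Q_{kl}$ are commuting projections. By \eqref{eQ}, each $Q_{kl}$
is the difference of a word of length $3$ and a word of length $5$ in
$\Gamma^{(p_j)}$. So Lemma \ref{mult} gives, for a u.c.p.\ map $\Phi$ as in that
lemma,
\begin{equation}\label{eQapp}
\max_{x\in\Gamma^{(p_j)}}\|\Phi(x)-x\|\le\delta\quad\Longrightarrow\quad
\|\Phi(Q_{kl})-Q_{kl}\|\le8\sqrt{3\delta}.
\end{equation}
This applies in $B$, in $A_\Lambda$, and in any unital algebra containing $B$. The
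bound does not depend on $j$.

\begin{Lem}\label{lower}
$\hT(\alpha_\Lambda)\ge\lambda$ for every infinite $\Lambda\subset\N$.
\end{Lem}

\begin{proof}
Represent $A_\Lambda$ on the direct sum of the spaces $H_i$, with one summand for
each $z\in X_i$, $i\in\Lambda$. Let $\delta>0$ be such that
$\eta=8\sqrt{3\delta}<1/2$, and let $j\in\Lambda$, $j\ge2$. Suppose that
$(F,\varphi,\psi)$ is as in Definition \ref{Dht} for $\Gamma^{(p_j)}$ and $\delta$.

Every point of $X_i$ is the graph of a function, and the elements of $T$ are
distinct modulo $p_i$ when $i\ge j$. So by \eqref{eQval}, for each $k\in S$ the
projections $Q_{kl}$, $l\in T$, are mutually orthogonal \emph{in $A_\Lambda$}. This
is the step which fails in $B$. Put $Q_{k\infty}=1-\sum_{l\in T}Q_{kl}$ and
\[
m_\zeta=\varphi\Bigl(\prod_{k\in S}Q_{k,\zeta(k)}\Bigr)\qquad(\zeta:S\to T\cup\{\infty\}).
\]
The $m_\zeta$ are positive, their sum is $1$, and
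$\sum_{\zeta(k)=l}m_\zeta=\varphi(Q_{kl})$.

For $\theta:S\to T$, let $\xi^\theta$ be the vector $\xi_*$ in the summand which
belongs to the graph of $\theta$. Put
$\sigma_\theta(a)=\langle\psi(a)\xi^\theta,\xi^\theta\rangle$. Since
$Q_{k,\theta(k)}\xi^\theta=\xi^\theta$, \eqref{eQapp} gives
\[
\sum_{\zeta:\ \zeta(k)=\theta(k)}\sigma_\theta(m_\zeta)
=\langle\psi\circ\varphi(Q_{k,\theta(k)})\xi^\theta,\xi^\theta\rangle\ge1-\eta
\]
for all $k$ and $\theta$. By Lemma \ref{count},
\begin{equation}\label{elow}
\frac1{p_j}\log\rank F\ge(1-2\eta)\frac{\log s_j}{q_j}-\frac{2\log2}{q_j}.
\end{equation}
Letting $j\to\infty$ in $\Lambda$, we obtain
$\hT(\alpha_\Lambda,\Gamma,\delta)\ge(1-2\eta)\lambda$ from \eqref{esq}. Now let
$\delta\to0$.
\end{proof}

\begin{thm}\label{MT1}
Let $0<\lambda\le\infty$. There are a unital type I AF-algebra $B$, an automorphism
$\beta$ of $B$ and a $\beta$-invariant ideal $I$ such that
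\[
\hT(\beta)=0\qquad\text{and}\qquad\hT(\alpha)=\lambda,
\]
where $\alpha$ is the induced automorphism of $A=B/I$. Moreover
$\hA(\beta)=\hA(\alpha)=\lambda$.
\end{thm}

\begin{proof}
Take $(B,\beta)$ from Definition \ref{Con} and $(A,\alpha)=(A_\N,\alpha_\N)$. By
Lemmas \ref{struct} and \ref{zero}, $B$ is a type I AF-algebra and $\hT(\beta)=0$.
By Lemma \ref{lower}, Remark \ref{facts}(c), (d) and Lemma \ref{upper},
\begin{equation}\label{echain}
\lambda\le\hT(\alpha_\Lambda)\le\hA(\alpha_\Lambda)\le\hA(\beta)\le\lambda
\end{equation}
for every infinite $\Lambda$. Take $\Lambda=\N$.
\end{proof}

\begin{Cor}\label{typeI}
For every $0<\lambda\le\infty$ there are a separable unital type I $C^*$-algebra
and a unitary $u$ in it with $\hT(\Ad u)=\lambda$.
\end{Cor}

\begin{proof}
Let $u\in A\rtimes_\alpha\Z$ be the implementing unitary. Then
$\hT(\Ad u)=\lambda$ by Theorems \ref{cross} and \ref{MT1}. Since
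$A\rtimes_\alpha\Z$ is a quotient of $B\rtimes_\beta\Z$, it suffices to show that
the latter is of type I.

Each $B_j$ is finite dimensional and $\beta^{p_j}$ is the identity on it. So
$B_j\rtimes\Z$ is subhomogeneous, and $J\rtimes\Z=\bigoplus_jB_j\rtimes\Z$ is of
type I. By Lemma \ref{struct}(2), $(B/J)\rtimes\Z$ is a quotient of an extension of
$C(\T)$ by
\[
\bigl(\KK(\C\oplus\ell^2(\Z))\rtimes\Z\bigr)\oplus\bigl(c_0(\Z)\rtimes\Z\bigr)
\cong(\KK\otimes C(\T))\oplus\KK.
\]
Type I passes to extensions and to quotients.
\end{proof}

\section{Point evaluations and automorphisms on simple AF-algebras}

Theorem \ref{MT1} already separates $\hT$ from $\hA$, and Lemma \ref{upper} together
with \eqref{echain} already shows that they are not additive. One might attribute
this to the many ideals of $B$. In this section we carry both examples over to
simple algebras. We use the inductive limits of \cite[Section 4]{LO}, with $C(X)$
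replaced by the algebras of Section 3. Our evaluation points are permuted exactly,
so the diagram of automorphisms commutes exactly and the entropy can be computed.

\begin{Lem}\label{limit}
Let $\gamma$ be an automorphism of a unital AF-algebra $D$, and let
$\widetilde\gamma$ be an automorphism of a unital $C^*$-algebra $\widetilde D$.
Suppose that $\widetilde D$ is the closure of an increasing union of invariant
subalgebras $D_n$. Suppose also that each $(D_n,\widetilde\gamma)$ is conjugate to
$(M_d\otimes D,\Ad V\otimes\gamma)$ for some $d$ and some unitary $V\in M_d$,
depending on $n$. Then
\[
\hT(\widetilde\gamma)=\hT(\gamma)\qquad\text{and}\qquad\hA(\widetilde\gamma)\le\hA(\gamma).
\]
\end{Lem}

\begin{proof}
The subalgebra $1\otimes D\subset D_1$ is invariant, so
$\hT(\widetilde\gamma)\ge\hT(\gamma)$. For the upper bounds it suffices, by
Remark \ref{facts}(b), to consider finite sets in $D_n=M_d\otimes D$ of the form
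$\{b\otimes x\}$, where $b$ runs over the matrix units and $x$ runs over a finite
set $\Omega\subset D$. The first $m$ translates of such a set consist of elements
$b'\otimes x'$ with $\|b'\|=1$ and $x'\in\Omega^{(m)}$. Given an approximation
$(F,\varphi,\psi)$ for $\Omega^{(m)}$, use
$(M_d\otimes F,{\rm id}\otimes\varphi,{\rm id}\otimes\psi)$ and
Remark \ref{facts}(a). Given a subalgebra $F$ which almost contains $\Omega^{(m)}$,
use $M_d\otimes F$. In both cases the error is unchanged and the rank is multiplied
by the constant $d$.
\end{proof}

\begin{Dfn}\label{Good}
Let $(D,\gamma)$ be $(B,\beta)$ or $(A_\Lambda,\alpha_\Lambda)$. Let
$\pi_n:D\to M_{m(n)}$ be a direct sum of point evaluations, each taken once. For
$B$ the points are those of $Z_1\cup\dots\cup Z_n$. For $A_\Lambda$ they are those
of the first $n$ sets $X_j$ with $j\in\Lambda$. The formula
$(u_n\xi)(z)=U_j\xi(z-(1,1))$ defines a unitary $u_n\in M_{m(n)}$ with
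\[
\pi_n\circ\gamma=\Ad u_n\circ\pi_n.
\]
Put $d(1)=1$, $d(n+1)=d(n)(1+m(n))$ and $D_n=M_{d(n)}\otimes D$. Define unital
embeddings $\phi_n:D_n\to D_{n+1}$ by
\[
\phi_n(b\otimes x)=b\otimes\diag(x,\ \pi_n(x)\otimes1_D).
\]
Put $V_1=1$, $V_{n+1}=V_n\otimes\diag(1,u_n)$ and $\gamma_n=\Ad V_n\otimes\gamma$.
Then $\gamma_{n+1}\circ\phi_n=\phi_n\circ\gamma_n$. So the $\gamma_n$ define an
automorphism $\widetilde\gamma$ of
$\widetilde D=\lim_{n\to\infty}(D_n,\phi_n)$. We identify each $D_n$ with its image
in $\widetilde D$. In particular $D=D_1\subset\widetilde D$.
\end{Dfn}

\begin{Lem}\label{simple}
$\widetilde D$ is a simple unital AF-algebra with a unique tracial state $\tau$. For
every $j$ there is a tracial state $\tau_{j+1}$ on $D$ such that
\begin{equation}\label{etrace}
\tau(x)=\sum_{n=1}^j\frac{\Tr\pi_n(x)}{d(n+1)}+\frac{\tau_{j+1}(x)}{d(j+1)}
=\sum_{n=1}^\infty\frac{\Tr\pi_n(x)}{d(n+1)}\qquad(x\in D).
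\end{equation}
\end{Lem}

\begin{proof}
An inductive limit of AF-algebras is AF. Let $0\ne x\in D_n$. Then
$({\rm id}\otimes\pi_i)(x)\ne0$ for some $i\ge n$. The image of $x$ in $D_i$ has
$x$ as a diagonal block. So its image in $D_{i+1}$ has a non-zero scalar matrix as
a diagonal block, and is therefore full. Hence $\widetilde D$ is simple.

Let $\tau$ be a tracial state on $\widetilde D$. Its restriction to $D_n$ is the
product of the tracial state of $M_{d(n)}$ and a tracial state $\tau_n$ on $D$. By
the definition of $\phi_n$,
\[
\tau_n(x)=\frac{\tau_{n+1}(x)+\Tr\pi_n(x)}{1+m(n)}.
\]
Iterating from $n=1$ gives \eqref{etrace}, since $d(j)\to\infty$. Iterating from any
other $n$ shows in the same way that $\tau_n$ does not depend on $\tau$. So $\tau$
is unique.
\end{proof}

The entropy $\hA$ has no evident monotonicity for subalgebras. So the lower bound
in the next theorem needs a separate proof. It rests on the fact that the points of
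$Y_j$ carry very little of the trace.

\begin{thm}\label{MT2}
Let $0<\lambda\le\infty$. There is an automorphism $\widetilde\beta$ of a simple
unital AF-algebra with a unique tracial state such that
\[
\hT(\widetilde\beta)=0\qquad\text{and}\qquad\hA(\widetilde\beta)=\lambda.
\]
\end{thm}

\begin{proof}
Apply Definition \ref{Good} to $(B,\beta)$. By Lemmas \ref{limit} and \ref{simple}
and Theorem \ref{MT1}, it only remains to show that
$\hA(\widetilde\beta)\ge\lambda$.

Let $\delta>0$ be such that $\eta_0=8\sqrt{6\delta}<1/4$. Fix $j\ge2$, and write
$s=s_j$ and $q=q_j$. Let $S$, $T$ and $Q_{kl}$ be as in \eqref{eQ}. Suppose that
$F\subset\widetilde B$ is a finite dimensional $C^*$-subalgebra with
${\rm dist}(x,F)<\delta$ for all $x\in\Gamma^{(p_j)}$. The trace $\tau$ is faithful,
since $\widetilde B$ is simple. Let $E:\widetilde B\to F$ be the conditional
expectation with $\tau\circ E=\tau$. Then $\|E(x)-x\|\le2\delta$ on
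$\Gamma^{(p_j)}$, so by \eqref{eQapp}
\begin{equation}\label{eE}
\|E(Q_{kl})-Q_{kl}\|\le\eta_0.
\end{equation}

For $\theta:S\to T$, let $R_\theta\in B_j$ be the projection which equals $e_{**}$
at the graph of $\theta$ and vanishes at all other points. By \eqref{etrace}, the
number $\rho=\tau(R_\theta)$ does not depend on $\theta$, and $\rho\ge1/d(j+1)$. Put
\[
R_{kl}=\sum_{\theta:\ \theta(k)=l}R_\theta,\qquad Q'_{kl}=Q_{kl}-R_{kl}.
\]
By \eqref{eQval}, $Q'_{kl}$ is a projection. It vanishes on $Z_i$ for $i<j$. It also
vanishes on $X_j$, because a point of $X_j$ which contains $(k,l)$ is the graph of a
function $\theta:S\to T$ with $\theta(k)=l$. At each point of $Y_j$ it has rank at
most one. So \eqref{etrace} and \eqref{eY} give
\begin{equation}\label{esmall}
\tau(Q'_{kl})\le\frac{|Y_j|+1}{d(j+1)}\le2q^{2s+1}\rho.
\end{equation}

Define states on $F$ by $\sigma_\theta(a)=\tau(R_\theta a)/\rho$. Put
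$m_\zeta=E(R_\zeta)$ if $\zeta$ takes its values in $T$, and $m_\zeta=0$ otherwise.
Then $\sum_\zeta m_\zeta\le1$. Since $R_{kl}\le Q_{kl}$, \eqref{eE} gives
\begin{align*}
\tau(R_{kl}E(R_{kl}))&=\tau(R_{kl}E(Q_{kl}))-\tau(R_{kl}E(Q'_{kl}))\\
&\ge(1-\eta_0)\tau(R_{kl})-\tau(Q'_{kl}).
\end{align*}
For each $k$ we have $\sum_l\tau(R_{kl})=s^s\rho$. Summing over $l\in T$ and using
\eqref{esmall}, we obtain
\[
s^{-s}\sum_{\theta,\zeta:\ \theta(k)=\zeta(k)}\sigma_\theta(m_\zeta)
=\frac1{s^s\rho}\sum_{l\in T}\tau(R_{kl}E(R_{kl}))
\ge1-\eta_0-\frac{2sq^{2s+1}}{s^s}.
\]
Since $q^3\le s$, the last fraction is at most $2s^{(4-s)/3}$, which tends to $0$ as
$j\to\infty$. So for all large $j$, Lemma \ref{count} applies with $\eta=2\eta_0$,
and \eqref{elow} holds for $F$. Hence
$\hA(\widetilde\beta,\Gamma,\delta)\ge(1-4\eta_0)\lambda$. Let $\delta\to0$.
\end{proof}

\begin{thm}\label{MT3}
Let $0<\lambda<\infty$. There are automorphisms $\gamma$ and $\gamma'$ of simple
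unital AF-algebras with unique tracial states such that
\[
\hT(\gamma)=\hT(\gamma')=\hT(\gamma\otimes\gamma')=\lambda.
\]
The same equalities hold for $\hA$.
\end{thm}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the sets of odd and of even positive integers. Put
$\gamma=\widetilde\alpha_\Lambda$ and $\gamma'=\widetilde\alpha_{\Lambda'}$. By
Lemma \ref{limit} and \eqref{echain},
\[
\lambda=\hT(\gamma)\le\hA(\gamma)\le\lambda,
\]
and the same holds for $\gamma'$. The algebra
$\widetilde A_\Lambda\otimes\widetilde A_{\Lambda'}$ satisfies the hypothesis of
Lemma \ref{limit} with respect to
$(A_\Lambda\otimes A_{\Lambda'},\alpha_\Lambda\otimes\alpha_{\Lambda'})$. So by
Remark \ref{facts}(a), (c) and Lemma \ref{upper},
\[
\lambda=\hT(\gamma)\le\hT(\gamma\otimes\gamma')\le\hA(\gamma\otimes\gamma')
\le\hA(\alpha_\Lambda\otimes\alpha_{\Lambda'})\le\lambda.\qedhere
\]
\end{proof}

\begin{Remark}
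Kerr \cite{K} proved that an automorphism of a separable exact $C^*$-algebra with
$\hT=0$ induces a homeomorphism of the quasi-state space with topological entropy
zero. In Theorem \ref{MT1}, the quasi-state space of $A$ is a closed invariant
subset of that of $B$. So $\alpha$ induces a homeomorphism with entropy zero,
although $\hT(\alpha)$ may be infinite. Thus the converse of Kerr's theorem fails,
even for type I AF-algebras.
\end{Remark}

\begin{Remark}
Theorem \ref{MT3} uses the upper limit in Definition \ref{Dht}: the two
automorphisms attain their entropy along different sequences of times. We do not
know whether $\hT(\alpha\otimes\alpha)=2\hT(\alpha)$ always holds. We also do not
know whether the algebra in Theorem \ref{MT2} can be taken to be a UHF-algebra.
\end{Remark}

\end{document}
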